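# AC congruence closure modulo arbitrary Horn axioms: canonical systems and exact complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapur constructed canonical rewrite systems for ground equations over free and associative-commutative (AC) symbols, allowing each AC symbol a few further properties from a fixed list. We replace the list by arbitrary finite sets of conditional equations, one set for each AC symbol. A single algorithm computes a finite reduced canonical system that is complete for all terms. The ground word problem is Ackermann-complete, even for one fixed axiom without constants. For unconditional axioms we prove a trichotomy: the problem is in P, PSPACE-complete, or EXPSPACE-complete.

## 1. Introduction

### Setting

The signature is finite. It consists of a nonempty set C of constants, free (uninterpreted) symbols, and AC symbols. A *pure clause* for an AC symbol f is a universally quantified implication

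$$s_1=t_1\wedge\dots\wedge s_n=t_n\ \to\ s=t\qquad(n\ge0)$$

built from f, constants and variables. It is an *identity* if n = 0. A *pure Horn theory* T consists of the AC axioms and a finite set E_f of pure clauses for each f. Different sets E_f may share constants.

The *word problem* WP(T) asks whether T ∪ S ⊨ s = t, given a finite set S of ground equations and ground terms s, t. The input may contain new constants.

As in [1], we name subterms by new constants and include these in C. So we may assume that each equation of S has one of three forms: c = d; h(c₁,…,cₙ) = d with h free; or an equation between f-products of constants. Equations of the last form make up the set S_f.

### Previous results

Completion for one AC symbol is due to Ballantyne and Lankford [2], and its word problem is EXPSPACE-complete by Mayr and Meyer [3]. Narendran and Rusinowitch [4] obtained finite canonical systems for several AC symbols. Marché [5] treated a list of further theories, including unit, idempotency and nilpotency.

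Kapur's main theorem [1, Theorem 8.1] constructs a unique reduced canonical system modularly, with an independent order for each AC symbol. He adds idempotency, nilpotency, unit, cancellation and abelian groups case by case. His conclusion asks for a general approach to such properties that avoids extension rules.

Other extensions of congruence closure concern Shostak theories disjoint from the AC symbols [6], strongly shallow identities and extensional symbols [7], and noncommutative groups [8]. Constant-free equational theories of one AC symbol are described in [9]. I know of no earlier construction for arbitrary pure Horn theories, and no earlier versions of Theorems 2 and 3.

### New results

Terms are taken modulo AC. An *f-alien* is a variable or a nonconstant term whose root is not f. Every term is uniquely an f-product of one or more constants and f-aliens. We write such products as monomials.

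We use the orders of Kapur's theorem. Fix a total order on C. For each f, fix a computable total order >_f on monomials over C that is compatible with multiplication. In it the empty monomial is least, and the constants come next, in their given order. Also fix any computable total order ≺ on terms such that the variables satisfy y₁ ≺ y₂ ≺ ⋯.

Our rules have three forms:

- c → d;
- h(c₁,…,cₙ) → d;
- ℓ → r, where ℓ and r are f-monomials over C ∪ {y₁,…,y_k}, and ℓ has degree at least 2 and contains all of y₁,…,y_k.

A rule of the third form rewrites a subterm (ℓσ)w to (rσ)w. Here w may be empty, and σ must send y₁,…,y_k to irreducible f-aliens t₁ ≺ ⋯ ≺ t_k. The tᵢ are proper subterms, so irreducibility is well defined by induction. For k = 0 this is Kapur's rewriting.

**Theorem 1.** There is an algorithm that takes a pure Horn theory T, a set S and the orders. It either correctly reports that T ∪ S ⊨ x = y, or computes a finite set R of rules with these properties.

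1. R terminates, and every term has a unique normal form.
2. For all terms s and t, ground or not, T ∪ S ⊨ s = t if and only if their normal forms agree.
3. R is reduced. It depends only on the signature, the orders and the set of equations entailed by T ∪ S.
4. If every E_f is empty, R is ground, and hence is Kapur's system.

For example, cancellation with S = {ab = a} gives the rules ab → a, bb → b and by₁ → y₁. The variable is needed to reduce all the terms b·hⁿ(a). The axiom x²y = xy² gives, among others, the rule y₁y₂² → y₁²y₂, which would loop without the order condition.

Purity cannot simply be dropped: distributivity between two AC symbols makes the word problem undecidable [10].

**Theorem 2.** The word problem for pure Horn theories, with T part of the input, is Ackermann-complete. It is already Ackermann-hard for one AC symbol with the single fixed axiom

$$p^2=a^2\ \wedge\ p^2=paq\ \wedge\ p^2=pab\ \wedge\ b^2x=b^2\ \wedge\ q^2x=p^3\ \ \to\ \ p^2x=p^3, \tag{★}$$

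in which p, a, b, q, x are variables. For this theory the size of R has no primitive recursive bound, whatever orders are used.

Now let E be a finite set of identities for one AC symbol, possibly with constants. A *law* of E is an identity between distinct constant-free monomials that follows from AC ∪ E. A law is *linear* if one of its sides is squarefree.

**Theorem 3.** For each such E, the problem WP(AC ∪ E) is

- in P if E has a linear law;
- PSPACE-complete if E has a law but no linear law;
- EXPSPACE-complete if E has no law.

If cancellation is added to E, the problem is always in P. For a fixed combination of such theories and free symbols, it lies in the largest of the components' classes.

In particular, Kapur's cases are classified as follows.

| Axioms besides AC | Word problem |
|---|---|
| none; unit | EXPSPACE-complete |
| nilpotency xx = e | PSPACE-complete |
| idempotency; nilpotency with unit; cancellation; abelian group | in P |

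The Ackermann upper bound concerns the word problem. I claim no time bound for computing the rules that contain variables.

**Borrowed ideas.** Saturation of Presburger-definable congruences, and its analysis by bad sequences, follow Ganardi et al. [11], who used them for pushdown vector addition systems. Finiteness up to increasing renaming is Cohen's idea [12], familiar from equivariant Gröbner bases. Propagating equalities between constants follows Nelson and Oppen [13] and Kapur. The main new ingredients are the closure test of Lemma 7, the axiom (★), and the classification.

## 2. Preliminaries

Write A⁺ for the free commutative semigroup on A, and A\* for A⁺ with the empty monomial 1. We identify a monomial with its exponent vector and write u(z) for the exponent of z in u. The congruence generated by a set G of equations is ≡_G.

We use the lemmas of Dickson, Higman and Newman, and the following published results.

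**F1.** For finite A and G, the relation ≡_G is Presburger-definable [14, 15], and a defining formula can be computed in primitive recursive time [11, 16]. Presburger formulas can be decided, and solved when satisfiable, in elementary time [17].

**F2.** Given finite A and G and a computable monomial well-order, one can compute the reduced canonical system of ≡_G ([2], [1, §3]). Its left sides are the divisibility-minimal monomials that are not least in their classes. Its right sides are the least elements of those classes.

**F3.** For each increasing primitive recursive g there is a primitive recursive g′ with the following property. Let m₀, m₁, … be monomials in at most n letters, with deg mᵢ ≤ g^{i+1}(n), none of which divides a later one. Then the sequence has length at most Ack(g′(n)). Moreover, a primitive recursive function of such a bound is again bounded in this form [18, 19]. Time bounds of this form define the class Ackermann.

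Fix one AC symbol and a set E of pure clauses. Let A ⊇ C, and treat the letters outside C as variables. A congruence on A⁺ is *E-closed* if its quotient satisfies E. For a set G of equations over C, put

$$u\sim v\quad\Longleftrightarrow\quad AC\cup E\cup G\models u=v .$$

This is the least E-closed congruence on A⁺ containing G. Indeed, it is such a congruence, and the quotient by any such congruence is a model of AC ∪ E ∪ G. By its definition, ∼ is closed under substitution for variables, and enlarging A does not change it on the old monomials.

**Lemma 4.** Let ≡ be a congruence closed under substitution. Suppose u ≡ v and a variable z has exponents a in u and b in v. Then uyᵃ ≡ uyᵇ for every variable y.

*Proof.* Substituting zy for z gives uyᵃ ≡ vyᵇ, and vyᵇ ≡ uyᵇ. ∎

An instance of an identity is *short* if every variable is replaced by a letter, except that one variable may be replaced by a product of two letters.

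**Lemma 5.** A congruence on A⁺ that contains all short instances of an identity u = v contains all its instances.

*Proof.* We use induction on the total degree of the substitution σ. If σ sends all variables to letters, the instance is short. Otherwise σ arises from a smaller substitution σ′ by multiplying one value σ′(z) by a letter c. Put a = u(z) and b = v(z).

Let τ send each variable x to a letter dividing σ′(x). The instances uτ ≡ vτ and (uτ)cᵃ ≡ (vτ)cᵇ are short, so (vτ)cᵃ ≡ (vτ)cᵇ. Since vτ divides vσ′,

$$u\sigma=(u\sigma')c^a\equiv(v\sigma')c^a\equiv(v\sigma')c^b=v\sigma.\qquad∎$$

Thus, on monomials over C, an identity in k variables can be replaced by O(|C|^{k+1}) ground equations. Plain AC completion then applies, with no new kind of critical pair.

## 3. Saturation over a finite alphabet

**Lemma 6.** Given finite A, E and G, one can compute in Ackermann time a finite set of equations generating ∼ on A⁺.

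*Proof.* Put G₀ = G and write ≡ᵢ for the congruence generated by Gᵢ. By F1, the following condition on a substitution into A⁺ is Presburger: all premises of a given clause hold modulo ≡ᵢ and its conclusion fails. If some clause of E has such a substitution, add the instantiated conclusion to Gᵢ to obtain G_{i+1}. Otherwise stop.

Every added equation belongs to ∼. On stopping, ≡ᵢ is E-closed, so it equals ∼.

A round takes primitive recursive time in the size of its data. Hence Gᵢ has size at most gⁱ(n), where n is the input size and g is a fixed increasing primitive recursive function.

Take the two sides of the equation added in round i, and replace each by the degree-lexicographically least member of its ≡ᵢ-class. The results are distinct. Let mᵢ be the larger, so that deg mᵢ ≤ g^{i+1}(n). For j > i, no multiple of mᵢ is least in its ≡ⱼ-class, whereas mⱼ is. So mᵢ does not divide mⱼ. Now F3 bounds the number of rounds and the total time. ∎

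## 4. Infinitely many variables

A product can contain arbitrarily many different aliens. We therefore need ∼ on (C ∪ Y)⁺, where Y = {y₁, y₂, …}. Lemma 6 handles any given number of variables. The difficulty is to recognize when further variables contribute nothing new.

Write u = u_C u_Y for the constant and variable parts of u.

**Lemma 7 (closure test).** Let B be a finite set of identities with constants in C. Let ≡ be the congruence on (C ∪ Y)⁺ generated by their instances. For finite E, it is decidable whether ≡ is E-closed.

*Proof.* Let B′ consist of all short instances of B over C ∪ Y, in both directions. It is finite up to renaming of variables, and it generates ≡ by Lemma 5. Let D ≥ 1 bound the degrees of its sides, and put π = D!.

Call (ℓ, r) ∈ B′ *active* if ℓ_Y ≠ r_Y. Call a monomial *active* if some B′-derivation from it uses an active pair. This property is constant on ≡-classes.

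*Step 1. Suppose y^{2D} divides u. Then u is active if and only if uy^π is, and in that case u ≡ uy^π.*

Before its first active step, a derivation leaves the variable part unchanged. No step needs more than D copies of y. So the steps up to and including the first active one can be performed from u exactly when they can be performed from uy^π.

If u is active, these steps give u ≡ ℓw, where (ℓ, r) is active and y^D divides w. Lemma 4 gives ℓyᵃ ≡ ℓyᵇ for some distinct a, b ≤ D. Since |a − b| divides π, we get ℓy^D ≡ ℓy^{D+π}. Hence u ≡ uy^π.

*Step 2. Let ≡′ be generated by B′ and the padding steps y^{2D} ↔ y^{2D+π}, for y ∈ Y. Then*

$$u\equiv v\iff u\equiv' v\ \text{ and }\ (u\text{ is active or }u_Y=v_Y). \tag{1}$$

The forward implication is immediate. For the converse, Step 1 shows that the monomials in a ≡′-derivation are all active or all inactive. If they are active, each padding step is valid for ≡.

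If they are inactive, only padding steps change the variable part, and these only move exponents among values at least 2D. Omitting them leaves a valid B′-derivation from u to v_C u_Y, which equals v.

*Step 3. We encode ≡′ over a finite alphabet.*

Let Θ be the finite additive monoid obtained from ℕ by identifying 2D with 2D + π. Only 0 maps to its zero. Introduce letters ⟨i, j⟩ for i, j ∈ Θ, with the convention ⟨0, 0⟩ = 1. Define

$$[u,v]=u_C\prod_{y\in Y}\langle u(y),v(y)\rangle .$$

For each (ℓ, r) ∈ B′, with variables z₁,…,z_m, and all choices of i_k, j_k ∈ Θ, take the equation

$$\ell_C\prod_{k=1}^m\langle i_k+\ell(z_k),\,j_k\rangle\;=\;r_C\prod_{k=1}^m\langle i_k+r(z_k),\,j_k\rangle .$$

These equations form a finite computable set Π.

A B′-step on w induces a Π-step on [w, v], and a padding step leaves [w, v] unchanged. Conversely, every Π-step from [w, v] lifts. Choose distinct variables carrying the required letters, using fresh variables for ⟨0, 0⟩. Pad their exponents in w as needed, and apply the renamed pair (ℓ, r).

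So the Π-class of [u, v] is {[w, v] : w ≡′ u}. Also, [w, v] = [v, v] exactly when w and v differ only by padding. Consequently:

- u ≡′ v if and only if [u, v] ≡_Π [v, v].
- u is active if and only if [u, v] is Π-equivalent to a multiple of the left side of an equation that comes from an active pair.

By F1, both are effectively Presburger conditions on the codes.

*Step 4. We test a clause with variables x₁,…,xₙ.*

A substitution σ into (C ∪ Y)⁺ gives each y ∈ Y a column (σ(x₁)(y),…,σ(xₙ)(y)) ∈ ℕⁿ. The *type* of a nonzero column records two things:

- its image in Θⁿ;
- for each equation s = t of the clause, whether y has the same exponent in sσ and tσ.

There are finitely many types, and Presburger arithmetic decides which of them are realized by some column.

Describe σ by the constant parts of the σ(xᵢ) and the number of columns of each realizable type. Since Y is infinite, every choice of these numbers is possible, subject only to the linear condition that each σ(xᵢ) is nonempty.

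The codes [sσ, tσ] and [tσ, tσ] are affine functions of this description. The condition (sσ)_Y = (tσ)_Y says that certain counts vanish. By (1) and Step 3, sσ ≡ tσ is therefore a Presburger condition on the description. So we can decide whether some σ satisfies the premises and violates the conclusion. ∎

We next extend >_f to (C ∪ Y)⁺. Compare two monomials by the exponent of the greatest variable on which they differ. If there is no such variable, compare their constant parts by >_f. This is a well-order compatible with multiplication.

Let u↓ be the least member of the ∼-class of u. Call u *standard* if u = u↓. Three observations follow.

- Multiples of a nonstandard monomial are nonstandard.
- Every variable of u↓ occurs in u. Otherwise, substituting a constant for that variable would give a smaller equivalent monomial.
- The map u ↦ u↓ commutes with increasing renamings of the variables of u, since these preserve and reflect both ∼ and the order.

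Let R_f consist of all rules ℓ → ℓ↓ such that ℓ is nonstandard, its proper nonempty divisors are standard, and its variables are exactly y₁,…,y_k for some k ≥ 0. Apply these rules under increasing renamings. Each step decreases the order, and the irreducible monomials are exactly the standard ones. Hence R_f rewrites every u to u↓.

**Proposition 8.** R_f is finite, and is computable from E, G and >_f.

*Proof.* Encode a left side ℓ by its constant part and the word (ℓ(y₁),…,ℓ(y_k)) of positive integers. If R_f were infinite, the lemmas of Dickson and Higman would give distinct left sides ℓ and ℓ′ such that an increasing renaming of ℓ divides ℓ′. This contradicts the minimality of ℓ′.

Let Rᵏ consist of the rules with at most k variables. It is computable by Lemma 6 and F2, applied to C ∪ {y₁,…,y_k}. Let ≡ᵏ be the congruence generated by all instances of the rules of Rᵏ, viewed as identities. It contains G and is contained in ∼.

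For k = 1, 2, …, test the following conditions, using Lemma 7 for the second:

(i) R^{2k} = Rᵏ;

(ii) ≡ᵏ is E-closed.

Both hold once Rᵏ = R_f. We show that, conversely, they imply Rᵏ = R_f.

By (ii) and the minimality of ∼, we have ≡ᵏ = ∼. By (i), Rᵏ rewrites every monomial with at most 2k variables to its standard form.

Two Rᵏ-steps from one monomial are multiples of two steps from the least common multiple of the renamed left sides. That monomial has at most 2k variables, so the two results are joinable. By Newman's lemma, Rᵏ is confluent.

A short instance of a rule of Rᵏ has at most k + 1 ≤ 2k variables, so its sides are joinable too. By Lemma 5, convertibility under Rᵏ contains ≡ᵏ = ∼. Confluence now shows that Rᵏ rewrites every u to u↓. In particular it reduces each left side of R_f. By the minimality of those left sides, Rᵏ = R_f. ∎

## 5. Combination

### Proof of Theorem 1

**Construction.** Let ≈ be the least equivalence on C that contains the constant equations of S and satisfies the following two conditions.

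- If h(c₁,…,cₙ) = d and h(c₁′,…,cₙ′) = d′ belong to S, and cᵢ ≈ cᵢ′ for all i, then d ≈ d′.
- If AC ∪ E_f ∪ S_f ∪ ≈ entails c = d for some f, then c ≈ d.

Compute ≈ by merging classes, deciding the second condition by Lemma 6 and F1. There are fewer than |C| merges, and each is entailed by T ∪ S. Let ĉ be the least constant equivalent to c.

For each f, apply Proposition 8 to E_f and G = S_f ∪ ≈. Write ∼_f for the corresponding congruence. If some R_f has left side y₁, its right side is ground, so T ∪ S ⊨ x = y. Report this and stop.

Otherwise let R consist of

- the rules c → ĉ for c ≠ ĉ;
- the rules h(ĉ₁,…,ĉₙ) → d̂ for the equations h(c₁,…,cₙ) = d of S;
- all the sets R_f.

The restriction of ∼_f to C is ≈, and constants precede all other nonempty monomials. So the rules of R_f with left side of degree 1 are exactly the rules c → ĉ. Thus R has the prescribed form. All its rules follow from T ∪ S.

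**Termination.** We use induction on the size of a term t. The claim is clear for variables and constants. Otherwise, call a step *outer* if it occurs at the root or rewrites a constant argument of the flattened root.

Outer steps neither copy, alter nor create reducible nonconstant arguments. Under the other steps, such an argument keeps its root symbol until it becomes a constant or an irreducible term. By induction, only finitely many steps occur inside these arguments.

After those steps, if the root is free, only finitely many constant steps and one root step remain. If the root is an AC symbol f, every outer step decreases t in the order of Section 4, with the finitely many aliens ordered by ≺. If the root ever disappears, the result is a constant or is irreducible. So R terminates.

**Completeness.** We construct a model of T ∪ S on the set N of irreducible terms. Interpret c as ĉ. Interpret a free symbol h by sending (t₁,…,tₙ) to the right side of the rule for h(t₁,…,tₙ), if there is one, and to h(t₁,…,tₙ) otherwise. The first condition on ≈ makes this well defined. The constant and free equations of S hold.

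For an AC symbol f, let A_f be the set of irreducible f-aliens, and treat its members as variables ordered by ≺. Any finitely many of them can be renamed increasingly into Y. By Section 4, each ∼_f-class of (C ∪ A_f)⁺ therefore contains exactly one irreducible monomial. These monomials are precisely the elements of N. This gives a bijection

$$N\;\cong\;(C\cup A_f)^+/\!\sim_f$$

that sends ĉ to the class of c. Use it to interpret f on N. Then AC, E_f and S_f hold.

Assign each variable to itself. By induction, each irreducible term then evaluates to itself. So T ∪ S entails no equation between distinct irreducible terms. With soundness and termination, this proves parts 1 and 2.

**Remaining claims.** By construction, all right sides are irreducible and no left side is reducible by another rule. By part 2, the entailed equations determine ≈, each ∼_f, and the rules for free symbols. This proves part 3.

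If E_f is empty, derivations change only the constant part of a monomial. Minimal nonstandard monomials then contain no variables. This proves part 4. ∎

### The upper bound in Theorem 2

Name the two query terms by constants c and d. Then T ∪ S ⊨ c = d if and only if c ≈ d. This follows from part 2, except in the collapsing case, where ≈ has a single class. Thus:

**Corollary 9.** WP(T) is decidable in polynomial time with oracles for the problems WP(AC ∪ E_f), uniformly in T.

Together with Lemma 6, F1 and F3, this gives the Ackermann upper bound.

## 6. One Ackermann-hard axiom

We reduce from control-state reachability for counter machines with increments, decrements and resets, but no zero tests. Counters start at zero and cannot become negative. This problem is Ackermann-hard [20, 19].

Let P₀ and P_fin be the initial and target states. Let K be the set of counters, including an unused counter d. Valuations are monomials in K\*. By inserting skip transitions, we may assume that no transition goes from a state to itself.

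Describe a transition t from P to Q by a triple (α, Γ, β):

| Operation | α | Γ | β |
|---|---|---|---|
| increment c | 1 | K | c |
| decrement c | c | K | 1 |
| reset c | 1 | K ∖ {c} | 1 |
| skip | 1 | K | 1 |

Let W be the set of configurations from which P_fin can be reached. It is the least set that contains (P_fin, 1), is closed under increasing the valuation, and satisfies, for each transition,

$$(Q,\beta v)\in W,\ \ v\in\Gamma^*\quad\Longrightarrow\quad(P,\alpha v)\in W. \tag{2}$$

Indeed, W has these properties by monotonicity, and it is least by induction on the length of a run.

### The instance

The constants are the counters, a letter Z, and the *control letters*. These are the states and two letters A_t, B_t for each transition t. Put p_t = Pα and q_t = Qβ. For each t, the set S contains

$$A_t^2=p_t^2,\qquad p_tA_tq_t=p_t^2,\qquad p_tA_tB_t=p_t^2,\qquad B_t^2c=B_t^2\ \ (c\in\Gamma). \tag{3}$$

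It also contains P³ = Z for every state P, Zc = Z for every counter c, and P_fin² = Z.

We claim that

$$AC\cup\{(★)\}\cup S\models P_0^2d=Z\quad\Longleftrightarrow\quad(P_0,1)\in W. \tag{4}$$

### From runs to equations

We show that P²v²d = Z is entailed for every (P, v) ∈ W, following the inductive description of W. The base case and closure under increasing v follow from P_fin² = Z and Zc = Z.

For (2), apply (★) with

$$p=p_t,\quad a=A_t,\quad b=B_t,\quad q=q_t,\quad x=v^2d .$$

The first four premises follow from (3). Since p_t³ = Z, the fifth is the induction hypothesis. The conclusion is P²(αv)²d = Z, as required.

### A model for the converse

Let I be the set of monomials P²m, with m ∈ K\*, such that v² divides m for some (P, v) ∈ W. Halving the exponents of x and rounding down, we obtain from (2)

$$q_t^2x\in I,\ \ x\in\Gamma^*\quad\Longrightarrow\quad p_t^2x\in I. \tag{5}$$

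Consider monomials in counters and control letters. The *control degree* of a monomial is the degree of its control part. Let L consist of the monomials whose control part has degree at most 2, or is one of the triples PA_tQ and PA_tB_t of a transition t. These triples are squarefree, and L is closed under taking nonempty divisors.

Let ≡ be generated by the equations (3) alone. If a side of one of them divides a member of L, the two have the same control part. So L is a union of ≡-classes.

Orient (3) from left to right. On L this gives unique normal forms. The rules for B_t² delete counters in Γ. For any other control part at most one rule applies, and its result P²m is irreducible. In particular, an irreducible member of L whose control part is not the square of a letter is alone in its class.

Let J be the union of the complement of L and the classes that meet I. It is an ideal: multiplying a member of I by a counter stays in I, and multiplying it by a control letter leaves L.

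Form the semigroup M by taking the quotient by ≡ and collapsing J to a zero element 0. Interpret Z as 0. Then M satisfies S. Moreover, P₀²d = 0 in M exactly when (P₀, 1) ∈ W. So (4) follows once we show that M satisfies (★).

Let monomials p, a, b, q, x satisfy the premises of (★) in M. If p² = 0, the conclusion holds. Assume p² ≠ 0. Then

$$p^2\equiv a^2\equiv paq\equiv pab,$$

and these monomials lie in L.

*Control degrees.* The monomial b contains a control letter. Otherwise b² would be nonzero and alone in its class, contradicting b²x = b². So p contains a control letter too, since otherwise p² would be alone in its class and different from pab. As p² ∈ L, the control degree of p is exactly 1. The same holds for a, since a² ≡ p². Also p³ = 0.

*The values of p and a.* The control part of pab must be a triple of some transition t from P to Q. Since pab ≡ p², the monomial pab is reducible, and the common normal form has control part P².

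The control letters of p and a are distinct members of that triple. Among P, A_t, B_t and Q, only the squares of P and A_t can lead to control part P². Hence {p, a} = {Pm, A_t n} with m, n ∈ K\*. From p² ≡ a² we get m = αn. Therefore pa = p_t A_t n², and p² has normal form p_t²n².

*The values of q and b.* Suppose paw ≡ p². Then paw is a reducible member of L, so w is Qm′ or B_t m′ with m′ ∈ K\*. The normal form of paw is respectively p_t²n²m′/β or p_t²n²m′. Comparing with p_t²n² gives w = q_t or w = B_t. Thus q, b ∈ {q_t, B_t}.

*The conclusion.* If x contains a control letter, then p²x ∉ L, so p²x = 0 = p³. Suppose instead that x ∈ K⁺. We have q²x = p³ = 0, whereas B_t²x ≠ 0. So q = q_t and q_t²x ∈ I.

If b = q_t, the premise b²x = b² gives q_t² ∈ I. Then p_t² ∈ I by (5), contradicting p² ≠ 0.

So b = B_t, and b²x = b² forces x ∈ Γ\*. By (5), p_t²x ∈ I. Hence p²x = 0 = p³.

This proves (4). The reduction takes polynomial time, so the word problem of (★) is Ackermann-hard.

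### The size of R

Suppose R had size at most g(|S|) with g primitive recursive. Its ground rules generate the least (★)-closed congruence on C⁺ containing S.

Enumerate all sets G of equations over C of size at most g(|S|). Using F1, keep those for which ≡_G contains S and is (★)-closed. A ground equation is entailed exactly when it holds in all the retained congruences. This is a primitive recursive decision procedure, contradicting Ackermann-hardness. Theorem 2 is proved. ∎

## 7. Proof of Theorem 3

### Upper bounds

Let G consist of the input equations and the short instances of E over C. For fixed E it has polynomial size. By Lemma 5, the question is whether s ≡_G t. This is decidable in exponential space [3].

We use the following observation.

**(L)** Suppose s − t is an integer combination of the vectors ℓ − r of equations in G whose letters lie in a set H. Let w be the product of the letters of H. Then swᵏ ≡_G twᵏ for all large k.

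Indeed, wᵏ supplies enough letters to perform the corresponding steps in any order. Membership in an integer lattice is decidable in polynomial time [21].

**Cancellation.** Relate two monomials when their difference lies in the lattice generated by all the vectors ℓ − r from G. This is a cancellative congruence containing G, so it satisfies E by Lemma 5. By (L), it is the least such congruence. So the problem is in P.

**E has a law.** Apply Lemma 4 and then identify all variables. This gives a law yʲ = y^{j+π} with j, π ≥ 1.

Impose this equation on each letter of C. The resulting quotient of C\* is finite, and its elements have descriptions of linear size. We have s ≡_G t exactly when their images are connected by edges {ℓw, rw}, where ℓ = r belongs to G and w ranges over the quotient. This is decidable in nondeterministic polynomial space, hence in PSPACE.

**E has a linear law.** Let u = v be such a law, with u squarefree. For a fresh variable y, Lemma 4 gives uyᵃ = uyᵇ with a ≤ 1 and b ≠ a. Multiplying by y if necessary gives the law

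$$uy=uy^{1+\pi},\qquad \pi=|a-b| .$$

Call a monomial *long* if its degree exceeds deg u. If s is long and contains the letter c, this law gives sc^π ≡_G s.

Only polynomially many monomials are not long. Search the class of s, stopping when it is exhausted or a long monomial is found. Do the same for t. If either class is exhausted, we know the answer. Otherwise we may assume that s and t are long.

Let H(s) be the least set containing the letters of s with the following property: if it contains all letters of one side of an equation in G, it contains all letters of the other side. This set is computable in polynomial time.

We claim that sc^π ≡_G s for every c ∈ H(s). This holds for the letters of s. Suppose it holds for the letters of ℓ, where ℓ = r or r = ℓ belongs to G. Then s ≡_G sℓ^π ≡_G sr^π. The last monomial is long and contains every letter c of r. So sc^π ≡_G sr^πc^π ≡_G sr^π ≡_G s, which proves the claim.

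It follows that s ≡_G t if and only if

- H(s) = H(t), and
- s − t lies in the lattice generated by the equations of G over H(s).

These conditions are necessary because a derivation from s uses only letters of H(s), and likewise for t. They are sufficient because the claim and (L) give

$$s\equiv_G sw^{\pi k}\equiv_G tw^{\pi k}\equiv_G t$$

for large k. Both can be checked in polynomial time.

### Lower bounds

Let K now be the set of constants of E, and let X be a disjoint set of constants. Write =_E for equality modulo AC ∪ E. For this relation the letters of X behave as variables.

**Lemma 10.** Let G, s and t be over X. Assume one of the following:

(a) E has no law.

(b) E has no linear law, and the ≡_G-class of s consists of squarefree monomials of one degree.

Then AC ∪ E ∪ G ⊨ s = t if and only if s ≡_G t.

*Proof.* Consider a derivation from s that uses G and instances of E. We show that each monomial in it has the form wκ, with w ≡_G s over X and κ ∈ K\*. Applied to t, this proves the nontrivial direction.

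In case (a), we also maintain that vκ =_E v for some v ∈ X⁺. This holds initially, and G-steps preserve the invariant. Suppose an E-step takes wκ to w′κ′, with w′ ∈ X\* and κ′ ∈ K\*. Then

$$vw=_E vw\kappa=_E vw'\kappa' .$$

If w′ ≠ w, Lemma 4 gives a law vwyᵃ = vwyᵇ, which is impossible. So w′ = w, and vw serves as the new v.

In case (b), we maintain instead that wκ =_E w. A G-step replaces w by another squarefree monomial of the same degree, so the invariant is preserved by renaming. An E-step to w′κ′ gives w =_E w′κ′. If w′ ≠ w, Lemma 4 gives wyᵃ =_E wyᵇ with y fresh, a ≤ 1 and a ≠ b. This is a linear law, which is impossible. So w′ = w, and the invariant holds. ∎

If E has no law, part (a) reduces the word problem for commutative semigroups to WP(AC ∪ E). That problem is EXPSPACE-hard [3]. Empty sides can be avoided by multiplying all sides by one new letter.

Now suppose E has no linear law. Take a deterministic polynomial-space machine for a PSPACE-complete language, with a unique accepting configuration from which no move is possible.

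Use letters (q, i) for "state q with head at cell i" and (a, i) for "symbol a in cell i". A configuration is then a squarefree monomial of fixed degree. For each move and position, put into G the equation

$$(q,i)(a,i)=(q',i')(a',i).$$

Applied to a configuration, such an equation performs a move or undoes one. By determinism, both operations preserve whether the run reaches the accepting configuration. This is Post's classical argument. So the initial and accepting configurations are G-equivalent exactly when the machine accepts. Part (b) gives PSPACE-hardness.

The statement about combinations is Corollary 9. ∎

### Applying the criterion

If E has no constants, its class can be read from the axioms. It has a law exactly when some axiom is nontrivial modulo AC. It has a linear law exactly when some nontrivial axiom has a squarefree side, since otherwise no nontrivial axiom applies to a squarefree monomial.

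The table in Section 1 follows similarly.

- The unit axiom has no law, because (ℕ, +, 0) is a model.
- Nilpotency gives the law x² = y², but never applies to a squarefree product of variables.
- Nilpotency with unit gives the linear law x = xy².
- Idempotency is itself a linear law.

Finally, an explicit group inverse can be eliminated from the word problem. Replace each flattened equation c⁻¹ = d by cd = e, and replace the group axioms by unit and cancellation. Every countermodel to the original problem is a countermodel to the new one.

Conversely, take a countable countermodel to the new problem, and embed its cancellative monoid in an abelian group. The countably infinite direct powers of the countermodel and of the group have the same cardinality and satisfy the same equalities between constants. Identify them by a bijection that respects the constants, taking the group operations from the second power and all other operations from the first. Direct powers preserve Horn clauses, so this is a countermodel to the original problem.
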